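\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\lie}{{\mathfrak n}}
\newcommand{\D}{{\mathfrak D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nov}{\widehat{\Z G}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\ds}{\displaystyle}
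\newcommand{\ra}{\rightarrow}

\begin{document}
\title{\bf Nielsen zeta functions for maps on aspherical polyhedra with elementary amenable fundamental group are rational}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a self-map of a compact aspherical polyhedron with elementary amenable fundamental group. We show that, up to a sign depending only on the parity of $k$, the Nielsen numbers $N(f^k)$ are the Lefschetz numbers $L(f^k)$ or the differences $L(f_+^k)-L(f^k)$, where $f_+$ is a lift of $f$ to one fixed double covering. Consequently the Nielsen zeta function of $f$ is rational. It is enough that the two hypotheses hold for the mapping torus of $f$. Rationality was known for infra-solvmanifolds, and the formula for those of type $(R)$. If either hypothesis is dropped, the Nielsen zeta function can have a natural boundary, and this happens on a closed aspherical $4$-manifold.
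\end{abstract}

\section{Introduction}
The fixed points of a self-map $f$ of a compact connected polyhedron $X$ fall into fixed point classes, and every class has an integer index. The sum of these indices is the Lefschetz number $L(f)$, which can be read off from homology. A class with non-zero index is called essential, and the number of essential classes is the Nielsen number $N(f)$. It bounds from below the number of fixed points of every map homotopic to $f$, but in general it cannot be obtained from homology. For background we refer to \cite{jiang}.

\medskip

The values of these invariants on the iterates of $f$ are collected in the Lefschetz zeta function of Smale and the Nielsen zeta function of Fel'shtyn (see \cite{felshtyn}):
\[ L_f(z)=\exp\left(\sum_{k=1}^{\infty}\frac{L(f^k)}{k}z^k\right),\qquad N_f(z)=\exp\left(\sum_{k=1}^{\infty}\frac{N(f^k)}{k}z^k\right).\]
The first of these is completely understood.

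\begin{theorem}[Smale \cite{smale}]\label{Smale}
For every self-map $f$ of a compact polyhedron, $L_f(z)$ is the rational function $\prod_i\det(I-zf_{\ast,i})^{(-1)^{i+1}}$, where $f_{\ast,i}$ is the induced map on $H_i(X,\Q)$.
\end{theorem}

The second need not be rational, and it is a long-standing problem to find the spaces on which it is \cite{felshtyn}. Dekimpe and Dugardein \cite{dd} proved rationality on infra-nilmanifolds. They did so by expressing $N(f^k)$ through the Lefschetz numbers of $f^k$ and of a lift of $f^k$ to a covering with at most two sheets. Their result extends to infra-solvmanifolds of type $(R)$, see \cite{dd,fl}. Dekimpe and Van den Bussche found an averaging formula for Nielsen numbers on all infra-solvmanifolds \cite{dv1}, and proved rationality for several classes of solvmanifolds \cite{dv2}. Recently Tertooy \cite{tertooy} proved rationality on all infra-solvmanifolds, as a consequence of a theorem on virtually polycyclic groups. In all of these results the space is a manifold with virtually polycyclic fundamental group.

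\medskip

The main result of this paper is that $N_f(z)$ is rational for every self-map of every compact aspherical polyhedron with elementary amenable, for instance virtually solvable, fundamental group (Corollary~\ref{mainresult}). More generally, this holds whenever the mapping torus of $f$ is aspherical with elementary amenable fundamental group, a condition which allows $\pi_1(X)$ to contain non-abelian free groups. We obtain it by showing that the formula of Dekimpe and Dugardein is valid in this generality: there are signs $\eta_1,\eta_2\in\{\pm1\}$ such that either
\[ N(f^k)=\eta_1\eta_2^k\,L(f^k)\ \ \mbox{for all }k\geq1,\qquad\mbox{or}\qquad N(f^k)=\eta_1\eta_2^k\,\big(L(f_+^k)-L(f^k)\big)\ \ \mbox{for all }k\geq1,\]
where $f_+$ is a lift of $f$ to a double covering (Theorem~\ref{NielsenLefschetz}). To our knowledge this formula is new already for general infra-solvmanifolds, where it also yields a functional equation (Corollary~\ref{functional}). The proof does not depend on \cite{dv1,dv2,tertooy}.

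\medskip

Neither affine models for the maps nor an averaging formula are available in our setting. Instead we let the fundamental group of the mapping torus act on a Euclidean space, in such a way that the stabilizers come from maps on infra-nilmanifolds. A torsion argument then expresses the indices of $f$ in terms of the indices of those maps.

\medskip

In the last section we show that both hypotheses are needed, even for much weaker conclusions. There is a map on a closed aspherical $4$-manifold, and a map on a $3$-dimensional polyhedron with nilpotent fundamental group, whose Nielsen zeta functions have the unit circle as a natural boundary. In particular these functions are not algebraic.

\section{Mapping tori and fixed point indices}
Let $X$ be a compact connected polyhedron and $f:X\ra X$ a map, which we may take to be cellular. Let $\Gamma$ be the group of covering transformations of the universal covering $\tilde X$. Fix a lift $\tilde f$ of $f$, and define $\varphi:\Gamma\ra\Gamma$ by $\tilde f\gamma=\varphi(\gamma)\tilde f$. The mapping torus $T_f$ is a finite CW-complex with fundamental group
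\[ G=\langle\,\Gamma,t\mid t\gamma t^{-1}=\varphi(\gamma)\mbox{ for all }\gamma\in\Gamma\,\rangle .\]
We call $G$ the \emph{group of $f$}. The map $\Gamma\ra G$ need not be injective, but we use the same letter for an element of $\Gamma$ and its image. The \emph{degree} is the morphism $\psi:G\ra\Z$ with $\psi(\Gamma)=0$ and $\psi(t)=1$, and $K$ denotes its kernel.

The infinite cyclic covering of $T_f$ is the mapping telescope of $f$. So $K$ is the direct limit of $\Gamma\stackrel{\varphi}{\ra}\Gamma\stackrel{\varphi}{\ra}\cdots$, and for $i\geq2$ the group $\pi_i(T_f)$ is the corresponding direct limit of copies of $\pi_i(X)$. The group of $f^k$ is the subgroup $\psi^{-1}(k\Z)$ of $G$, with $t^k$ in the role of $t$.

\medskip

Recall that the elementary amenable groups form the smallest class containing all finite and all abelian groups that is closed under subgroups, quotients, extensions and directed unions.

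\begin{definition}
The map $f$ is of solvable type if $T_f$ is aspherical and $G$ is elementary amenable.
\end{definition}

The name is explained by Theorem~\ref{constructible} below. By the description of $K$ and $\pi_i(T_f)$, a map $f$ is of solvable type as soon as $X$ is aspherical and $\varphi^j(\Gamma)$ is elementary amenable for some $j\geq0$. The same description shows that if $f$ is of solvable type, then so are its iterates, and so is the product of $f$ with the map $w\mapsto w^2$ of the circle.

\medskip

Every lift $\gamma\tilde f^k$ of $f^k$ determines a (possibly empty) fixed point class of $f^k$, the projection of $\Fix(\gamma\tilde f^k)$. We give this lift the \emph{label} $\gamma t^k\in G$. Two lifts $\gamma_1\tilde f$ and $\gamma_2\tilde f$ determine the same class when they are conjugate under $\Gamma$, that is, when $\gamma_2=\beta\gamma_1\varphi(\beta)^{-1}$ for some $\beta\in\Gamma$. We then write $\gamma_1\sim\gamma_2$. The following observation is well known.

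\begin{lemma}\label{labels}
Labelling gives a bijection between the fixed point classes of $f$ and the conjugacy classes of elements of degree one in $G$.
\end{lemma}
\begin{proof}
If $\gamma_1\sim\gamma_2$, then $\gamma_1t$ and $\gamma_2t$ are conjugate. Every element of degree one has the form $t^{-j}\gamma t^{j}t$, so it is conjugate to a label. Suppose that $\gamma_2t=x\gamma_1tx^{-1}$. After multiplying $x$ on the right by a power of $\gamma_1t$, we may assume that $x\in K$. As $K$ is the direct limit, it follows that $\varphi^j(\gamma_1)\sim\varphi^j(\gamma_2)$ for large $j$. Since $\varphi(\gamma)=\gamma^{-1}\gamma\varphi(\gamma)\sim\gamma$ for all $\gamma$, we get $\gamma_1\sim\gamma_2$.
\end{proof}

For $g\in G$ of degree one, let $\ind_f(g)$ be the index of the corresponding class. We view the cellular chain complex of $\tilde X$ as a free right $\Z\Gamma$-complex through $c\cdot\gamma=\gamma^{-1}c$, and choose a lift of each cell to get a basis. Let $F_q$ be the matrix of $\tilde f$ in dimension $q$. The trace formula of Reidemeister and Wecken \cite{husseini} states that the index of the class of $\gamma\tilde f$ is the sum of the coefficients of all elements $\gamma'\sim\gamma$ in $\sum_q(-1)^q\tr F_q$. For a square matrix $A$ over $\Z G$, let $\tr_g(A)$ be the sum of the coefficients of all conjugates of $g$ in $\tr A$. With $\Theta_q=F_qt$, Lemma~\ref{labels} turns the trace formula into
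\begin{equation}\label{trace}
\ind_f(g)=\sum_q(-1)^q\tr_g(\Theta_q).
\end{equation}
The matrices $\Theta_q$ define a chain map $\Theta$ of $C_\ast(\tilde X)\otimes_{\Z\Gamma}\Z G$. The mapping cone $C(f)$ of $I-\Theta$ is the cellular chain complex of the universal covering of $T_f$. If $T_f$ is aspherical, $C(f)$ is therefore a finite free resolution of $\Z$ over $\Z G$.

\medskip

The next proposition computes the indices from another resolution. The idea of recovering them from the torsion of the mapping torus over a Novikov ring comes from Geoghegan and Nicas \cite{gn} and Pajitnov \cite{pajitnov}. We write $[g]$ for the conjugacy class of $g$ in $G$.

\begin{proposition}\label{comparison}
Suppose that $T_f$ is aspherical and that the Whitehead group $\Wh(G)$ vanishes. Let $G$ act simplicially on a contractible complex $E$, with a finite set $\Sigma$ of representatives for the orbits of simplices, and such that the stabilizer $G_\sigma$ of each simplex $\sigma$ fixes $\sigma$ pointwise. Assume that for each $\sigma\in\Sigma$ the group $G_\sigma$ is the group of a map $h_\sigma$ with aspherical mapping torus, and that $\psi$ restricts on $G_\sigma$ to a positive multiple of the degree of that group. Then for every $g\in G$ of degree one
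\[ \ind_f(g)=\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}\sum_{g'}\ind_{h_\sigma}(g'),\]
where $g'$ runs through representatives of the $G_\sigma$-conjugacy classes in $G_\sigma\cap[g]$.
\end{proposition}
\begin{proof}
Let $\Nov$ be the ring of formal sums $\sum_{x\in G}n_xx$ in which, for each $c$, only finitely many $x$ with $\psi(x)\leq c$ have $n_x\neq0$. Since $\psi$ is constant on $[g]$, the function $\tr_g$ extends to matrices over $\Nov$, and $\tr_g(AB)=\tr_g(BA)$. The rule $(\sum n_xx)'=\sum\psi(x)n_xx$ defines a derivation of $\Nov$. Hence
\[ \ell(A)=-\tr_g(A^{-1}A')\]
satisfies $\ell(AB)=\ell(A)+\ell(B)$ for invertible matrices, and defines a morphism $\ell:K_1(\Nov)\ra\Z$. As $g\neq1$, it vanishes on the units $\pm x$ with $x\in G$. These generate $K_1(\Z G)$ because $\Wh(G)=0$, so $\ell$ vanishes on the image of $K_1(\Z G)$. If all group elements occurring in a square matrix $A$ over $\Z G$ have the same degree $d\geq1$, then $I-A$ is invertible over $\Nov$ and $A'=dA$. So
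\begin{equation}\label{ell}
\ell(I-A)=d\sum_{j\geq1}\tr_g(A^j)=\tr_g(A),
\end{equation}
where all terms are zero if $d>1$.

A finite based free $\Z G$-complex $C$ that becomes acyclic over $\Nov$ has a torsion $\tau(C)\in K_1(\Nov)/\{\pm1\}$. We use the following standard properties \cite{cohen}. Torsion is additive on based short exact sequences and changes sign under a shift by one. It can be normalized so that the cone of an isomorphism $(A_q)$ has torsion $\sum_q(-1)^q[A_q]$. If two complexes are chain homotopy equivalent over $\Z G$, their torsions differ by an element in the image of $K_1(\Z G)$. From \eqref{trace} and \eqref{ell} we get
\[ \ell(\tau(C(f)))=\ind_f(g),\qquad \ell(\tau(C_\sigma))=\sum_{g'}\ind_{h_\sigma}(g'),\quad\mbox{where } C_\sigma=C(h_\sigma)\otimes_{\Z G_\sigma}\Z G.\]

The simplicial chain complex of $E$ is a resolution of $\Z$. Its $q$-th term is the sum of the modules $\Z\otimes_{\Z G_\sigma}\Z G$ with $\sigma\in\Sigma$ of dimension $q$, and $C_\sigma$ is a free resolution of that module. We build free complexes $T_0\subseteq T_1\subseteq\cdots$, with $T_q$ quasi-isomorphic to the chain complex of the $q$-skeleton, in the usual way: lift the $q$-th boundary map, up to homotopy, to a chain map from the sum of the shifted $C_\sigma$ to $T_{q-1}$, and let $T_q$ be its mapping cone. The last of these complexes is a finite based free resolution $T$ of $\Z$. Each $T_q/T_{q-1}$ is the sum of the $C_\sigma$ with $\dim\sigma=q$, shifted by $q$. Thus $T$ is acyclic over $\Nov$ and
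\[ \tau(T)=\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}\tau(C_\sigma).\]
The free resolutions $T$ and $C(f)$ are chain homotopy equivalent over $\Z G$, so $\ell(\tau(T))=\ell(\tau(C(f)))$.
\end{proof}

\section{The group of a map of solvable type}
We need two published results about the groups that occur. An ascending HNN-extension of a group $H$ is a group $\langle H,y\mid yxy^{-1}=\alpha(x)\rangle$, where $\alpha$ is an injective endomorphism of $H$.

\begin{theorem}[See \cite{bb,hl,kropholler}, and also \cite{kmn}]\label{constructible}
Let $G$ be an elementary amenable group which is the fundamental group of a finite aspherical CW-complex. Then $G$ is torsion-free and virtually solvable, and it has a nilpotent normal subgroup with virtually abelian quotient. Moreover $G$ is constructible: there is a finite chain $1=H_0\leq H_1\leq\cdots\leq H_n=G$ in which each $H_{i+1}$ either contains $H_i$ with finite index or is an ascending HNN-extension of $H_i$.
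\end{theorem}

\begin{theorem}[Wegner \cite{wegner}]\label{Whitehead}
Virtually solvable groups satisfy the Farrell--Jones conjecture. In particular, $\Wh(G)=0$ for every torsion-free virtually solvable group $G$.
\end{theorem}

The nilpotent normal subgroup in Theorem~\ref{constructible} is usually not finitely generated. The following notion will compensate for this.

\begin{definition}
Let $U$ be a subgroup of a group and let $s$ normalize $U$. We say that $s$ absorbs $U$ (into $B$) if there is a finitely generated subgroup $B\leq U$ such that, for each $x\in U$, we have $s^jxs^{-j}\in B$ for all sufficiently large $j$.
\end{definition}

\begin{lemma}\label{absorb}
Let $s$ and $r$ normalize $U$.
\begin{enumerate}
\item If $s$ absorbs $U$, then $B$ can be chosen to contain any given finite subset of $U$ and to satisfy $sBs^{-1}\subseteq B$. In that case $U$ is the increasing union of the groups $s^{-j}Bs^j$.
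\item Let $e\geq1$ and $x\in U$. If one of $s$, $s^e$, $xs$ absorbs $U$, then all three do.
\item If $s$ and $r$ absorb $U$ and $rsr^{-1}s^{-1}\in U$, then $sr$ absorbs $U$.
\item Let $s$ absorb $U$ and normalize a subgroup $U'\geq U$. Suppose that $[U':U]$ is finite, or that $U'$ is generated by $U$ and an element $x$ with $sxs^{-1}\in xU$. Then $s$ absorbs $U'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Enlarge $B$ by the finite subset. As $B$ is finitely generated, $s^jBs^{-j}\subseteq B$ for all large $j$. So the groups $s^jBs^{-j}$ with $j\geq0$ together generate a finitely generated group, and we replace $B$ by it.

(2) If $s$ absorbs $U$, so does $s^e$. If $s^e$ absorbs $U$ into $B$, then $s$ absorbs $U$ into the group generated by the $s^jBs^{-j}$ with $0\leq j<e$. If $B$ is as in (1) and contains $x$, then $(xs)^j\in Bs^j$, so $xs$ absorbs $U$. The converse follows by using $x^{-1}$.

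(3) Write $sr=crs$ with $c\in U$. By (1), $s$ absorbs $U$ into some $B'$ with $c\in B'$ and $sB's^{-1}\subseteq B'$. Let $B$ be generated by the $r^jB'r^{-j}$ with $j\geq0$. This group is finitely generated, because $r$ absorbs $U$: all but finitely many of the $r^jB'r^{-j}$ lie in one finitely generated group, which we may include in $B'$ from the start. Clearly $rBr^{-1}\subseteq B$. Induction on $j$ gives $sr^j\in Br^js$, and hence $sBs^{-1}\subseteq B$. A second induction gives $(sr)^j\in Br^js^j$. So $sr$ absorbs $U$ into $B$.

(4) If $[U':U]$ is finite, a power of $s$ fixes all left cosets of $U$ in $U'$ under conjugation. By (2) we may therefore assume in both cases that $U'$ is generated by $U$ and finitely many $x_i$ with $sx_is^{-1}=x_ic_i$ and $c_i\in U$. Choose $B$ as in (1), containing the $c_i$. Conjugation by $s$ maps the group generated by $B$ and the $x_i$ into itself, and eventually moves every generator of $U'$ into it.
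\end{proof}

The next proposition is a form of the structure theory of constructible groups developed by Bieri and Strebel \cite{bs} and by Kropholler, Mart\'{\i}nez-P\'erez and Nucinkis \cite{kmn}. We give a direct proof of the statement we need.

\begin{proposition}\label{central}
Let $G$ be as in Theorem~\ref{constructible}, and let $\Delta$ be a normal subgroup with $G/\Delta$ virtually abelian. Then $\Delta$ is absorbed by an element $u\in G$ whose image in $G/\Delta$ is central.
\end{proposition}
\begin{proof}
Choose a normal subgroup $G_0\geq\Delta$ of finite index in $G$ with $G_0/\Delta$ abelian. We show by induction on $i$ that $U_i=\Delta\cap H_i$ is absorbed by an element of $G_0\cap H_i$. This is trivial for $i=0$. Suppose that $s\in G_0\cap H_i$ absorbs $U_i$ into $B$, with $sBs^{-1}\subseteq B$. If $[H_{i+1}:H_i]$ is finite, then $s$ absorbs $U_{i+1}$ by Lemma~\ref{absorb}(4).

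Otherwise $H_{i+1}$ is an ascending HNN-extension of $H_i$. Let $y$ be a positive power of the stable letter that lies in $G_0$. The kernel of the natural map $H_{i+1}\ra\Z$ meets $\Delta$ in $U=\bigcup_jy^{-j}U_iy^j$. The groups $B_l=s^{-l}Bs^l$, $l\in\Z$, increase to $U_i$. We have $ysy^{-1}=cs$ with $c\in\Delta\cap H_i=U_i$. Choose $b\geq0$ such that $B_b$ contains $c$ and $yBy^{-1}$. Then $(cs)^{-1}B_l(cs)=B_{l+1}$ for $l\geq b$, and so
\[ yB_ly^{-1}=(cs)^{-l}\,yBy^{-1}\,(cs)^l\subseteq B_{b+l}\qquad\mbox{for all }l\geq0.\]
The element $r=s^{b+1}y\in G_0$ thus satisfies $rB_lr^{-1}\subseteq B_{l-1}$ for $l\geq0$. Since $r^j\in H_iy^j$, every element of $U$ is conjugated into $U_i$ by a positive power of $r$. It follows that $r$ absorbs $U$ into $B$. The quotient $U_{i+1}/U$ embeds in $\Z$ and is centralized by $r$, so $r$ absorbs $U_{i+1}$ by Lemma~\ref{absorb}(4).

We have now found $s\in G_0$ absorbing $\Delta$, and all conjugates of $s$ absorb $\Delta$ as well. Let $u$ be the product of the elements $xsx^{-1}$, where $x$ runs through coset representatives of $G_0$ in $G$. Its image in $G/\Delta$ is central, and it absorbs $\Delta$ by Lemma~\ref{absorb}(3).
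\end{proof}

\begin{definition}
Let $f$ be of solvable type, with group $G$. An adapted pair for $f$ consists of a nilpotent normal subgroup $\Delta$ of $G$ and an element $u\in G$ such that $\Delta\subseteq K$, the quotient $G/\Delta$ is virtually abelian, $u\Delta$ is central in it, $u$ absorbs $\Delta$, and $\psi(u)>0$.
\end{definition}

The delicate requirement is $\psi(u)>0$. It can be forced by adding an expanding circle factor.

\begin{lemma}\label{doubling}
If $f$ is of solvable type, then the map $\hat f:X\times S^1\ra X\times S^1:(x,w)\mapsto(f(x),w^2)$ has an adapted pair.
\end{lemma}
\begin{proof}
The group of $\hat f$ is $\hat G=A\rtimes G$, where $A=\Z[\frac12]$ and $x\in G$ acts as multiplication by $2^{\psi(x)}$. Theorem~\ref{constructible} applies to $\hat G$. Intersect the nilpotent normal subgroup it provides with the kernel of the degree, and call the result $\Delta$. Then $\hat G/\Delta$ is still virtually abelian. Let $u$ be given by Proposition~\ref{central}, absorbing $\Delta$ into $B$.

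All subgroups of $\hat G/\Delta$ are finitely generated and $A$ is not, so $A\cap\Delta\neq0$. Being normalized by $t$, the group $A\cap\Delta$ is closed under division by $2$, so it is not cyclic. On the other hand $A\cap B$ is cyclic, since $B$ is finitely generated and nilpotent. For each $a\in A\cap\Delta$ we have $2^{j\psi(u)}a\in A\cap B$ for all large $j$. This is impossible if $\psi(u)\leq0$.
\end{proof}

For the rest of this section, $f$ is a map of solvable type with an adapted pair $(\Delta,u)$. Write $\Delta=\bigcup_ju^{-j}Bu^j$ as in Lemma~\ref{absorb}(1). The groups in this union are finitely generated, torsion-free and nilpotent, and have the same Hirsch length, so each has finite index in the next. By Mal'cev's theory they are lattices in one simply connected nilpotent Lie group $\cN$, and every automorphism of $\Delta$ extends uniquely to $\cN$. Hence $G$ acts by conjugation on the Lie algebra $\lie$ of $\cN$. Let $V$ be the direct sum of the factors of the lower central series of $\lie$, and let
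\[ \rho:G\ra\GL(V)\]
be the induced representation. It is trivial on $\Delta$, so $\rho(u)$ commutes with $\rho(G)$. The sums $V_{\leq1}$ and $V_{>1}$ of the generalized eigenspaces of $\rho(u)$ for eigenvalues of modulus $\leq1$ and $>1$ are therefore $G$-invariant. We obtain a decomposition $\rho=\rho_{\leq1}\oplus\rho_{>1}$, which replaces the decomposition of the holonomy representation in \cite{dd}. Put
\begin{equation}\label{signs}
\eta=(-1)^{\dim V_{>1}},\qquad \eps:G\ra\{\pm1\}:g\mapsto\sgn\det\rho_{>1}(g),\qquad \omega(g)=\sgn\det(I-\rho(g)),
\end{equation}
with $\sgn0=0$. Note that $\eps$ is a morphism and that $\omega$ is constant on conjugacy classes.

\medskip

The subgroup $P=\Delta\langle u\rangle$ is normal in $G$, and $G/P$ is finitely generated and virtually abelian. Modulo a finite normal subgroup, $G/P$ is thus a crystallographic group in some dimension $m\geq0$. This gives a cocompact isometric action of $G$ on $E=\R^m$ in which the stabilizer of every point contains $P$ with finite index. The barycentric subdivision of a Dirichlet tessellation is an invariant triangulation of $E$ in which the stabilizer of each simplex fixes it pointwise.

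\begin{lemma}\label{Sign}
If $g\in G$ has positive degree and fixes a point of $E$, then $\omega(g)\in\{0,\eta\,\eps(g)\}$.
\end{lemma}
\begin{proof}
A positive power $g^e$ lies in $P$, so $g^e=xu^j$ with $x\in\Delta$, and $j>0$ by comparing degrees. Hence $\rho(g)^e=\rho(u)^j$. The eigenvalues of $\rho_{\leq1}(g)$ therefore have modulus $\leq1$, and those of $\rho_{>1}(g)$ have modulus $>1$. For a real matrix $A$ with all eigenvalues in the closed unit disc we have $\det(I-A)\geq0$. The lemma now follows from
\[ \det(I-\rho(g))=\det(I-\rho_{\leq1}(g))\,\det(-\rho_{>1}(g))\,\det(I-\rho_{>1}(g)^{-1}).\qedhere\]
\end{proof}

We finish by describing the stabilizers. A finitely generated torsion-free virtually nilpotent group is an almost-Bieberbach group: it acts freely and cocompactly by affine maps on the Mal'cev completion of its Fitting subgroup, and that subgroup acts by left translations \cite{dekimpe}. By a theorem of K.B.~Lee \cite{lee}, for every endomorphism $\alpha$ of such a group there is an affine map $\tilde h:y\mapsto\delta\,\D(y)$, with $\D$ an endomorphism of the Lie group, such that $\tilde hb=\alpha(b)\tilde h$ for all $b$ in the group.

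\begin{proposition}\label{stabilizers}
Let $S$ be the stabilizer of a simplex of $E$. Then $S$ is the group of a map $h$ on an infra-nilmanifold, and $\psi$ restricts on $S$ to a positive multiple of the degree of that group. For every $g\in S$ with $\psi(g)=1$ we have $\ind_h(g)=\omega(g)$.
\end{proposition}
\begin{proof}
Choose $s\in S$ such that $\psi(s)$ is the positive generator of $\psi(S)$. A positive power of $s$ equals $xu^j$ with $x\in\Delta$ and $j>0$, so $s$ absorbs $\Delta$ by Lemma~\ref{absorb}(2). The group $S\cap K$ contains $P\cap K=\Delta$ with finite index, so $s$ absorbs $S\cap K$ by Lemma~\ref{absorb}(4). By Lemma~\ref{absorb}(1), $S$ is then an ascending HNN-extension, with stable letter $s$, of a finitely generated group $H\leq S\cap K$.

The normal subgroup $M=H\cap\Delta$ has finite index in $H$. It is finitely generated and contains a conjugate of $B$, so it is a lattice in $\cN$. Therefore $H$ is an almost-Bieberbach group acting on $\cN$, with $M$ acting by left translations. Lee's theorem, applied to conjugation by $s$, gives an affine map $\tilde h$. It induces a map $h$ on $H\backslash\cN$ whose group is $S$.

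Let $g\in S$ have $\psi(g)=1$. Then $\psi(s)=1$, and by Lemma~\ref{labels} we may assume that $g=bs$ with $b\in H$. Write the lift $b\tilde h$ as $y\mapsto\delta\,\D(y)$. For $x\in M$ we have $gxg^{-1}\in M$ and $b\tilde hx=(gxg^{-1})b\tilde h$. Evaluating at $1\in\cN$ gives $\D(x)=\delta^{-1}(gxg^{-1})\delta$. Inner automorphisms of $\cN$ act trivially on $V$, so the differential $\D_\ast$ induces $\rho(g)$ on $V$, and
\[ \det(I-\D_\ast)=\det(I-\rho(g)).\]
Suppose this determinant is non-zero. Induction along the lower central series shows that $y\mapsto y\D(y)^{-1}$ is a bijection of $\cN$. So $b\tilde h$ has exactly one fixed point. Its derivative there is conjugate to $\D_\ast$, and the index is $\omega(g)$.

Suppose the determinant is zero. By Anosov's theorem \cite{anosov}, the map induced by $b\tilde h$ on the nilmanifold $M\backslash\cN$ has Nielsen number $|\det(I-\D_\ast)|=0$. So the class of $b\tilde h$ on this nilmanifold has index zero. That index is a positive multiple of $\ind_h(g)$, because $M\backslash\cN$ is a finite regular covering of $H\backslash\cN$ (see \cite{kll}). Hence $\ind_h(g)=0$.
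\end{proof}

\section{Nielsen numbers and the sign character}

We can now determine the index of every fixed point class.

\begin{proposition}\label{indexformula}
Let $f$ be of solvable type with an adapted pair, and let $g\in G$ have degree one. Then
\[ \ind_f(g)=\left\{\begin{array}{cl}\omega(g)&\mbox{if $g$ has exactly one fixed point in $E$,}\\ 0&\mbox{otherwise.}\end{array}\right.\]
\end{proposition}
\begin{proof}
By Theorem~\ref{Whitehead} and Proposition~\ref{stabilizers}, we can apply Proposition~\ref{comparison} to the action on $E$. Every term $\ind_{h_\sigma}(g')$ in it equals $\omega(g)$, so we may assume that $\omega(g)\neq0$. Let $n_\sigma$ be the number of $G_\sigma$-conjugacy classes in $G_\sigma\cap[g]$. Each of them is an essential class of $h_\sigma$, so $n_\sigma$ is finite, and
\begin{equation}\label{count}
\ind_f(g)=\omega(g)\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}n_\sigma .
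\end{equation}
The fixed set $E^g$ is a subcomplex of $E$, and it is either empty or an affine subspace. A simplex $x\sigma$ lies in $E^g$ if and only if $x^{-1}gx\in G_\sigma$. The assignment $x\sigma\mapsto x^{-1}gx$ shows that $n_\sigma$ is the number of orbits of the centralizer $C_G(g)$ on the simplices of $E^g$ that are translates of $\sigma$. Since $g$ has degree one, $C_G(g)=\langle g\rangle\times C$ with $C=C_G(g)\cap K$, and $g$ acts trivially on $E^g$. So we are counting orbits of $C$.

We claim that $C$ acts freely on $E^g$. Suppose that $1\neq x\in C$ fixes a point. A positive power $x^e$ lies in $P\cap K=\Delta$, and $x^e\neq1$ because $G$ is torsion-free. Then $\log(x^e)$ is a non-zero vector of $\lie$ fixed by $g$. So $\rho(g)$ has eigenvalue $1$, contradicting $\omega(g)\neq0$.

If $E^g$ is empty, the sum in \eqref{count} is zero. Otherwise $C$ acts on the Euclidean space $E^g$ freely, simplicially and isometrically, with finitely many orbits of simplices. The sum is then the Euler characteristic of the closed flat manifold $C\backslash E^g$. This is $1$ if $E^g$ is a point, and $0$ if $E^g$ has positive dimension.
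\end{proof}

\begin{theorem}\label{character}
Let $f$ be a map of solvable type, with group $G$. There are a sign $\eta\in\{\pm1\}$ and a morphism $\eps:G\ra\{\pm1\}$ such that, for all $k\geq1$ and $\gamma\in\Gamma$, the fixed point class of $f^k$ determined by $\gamma\tilde f^k$ has index $0$ or $\eta\,\eps(\gamma t^k)$. If $f$ has an adapted pair, $\eta$ and $\eps$ can be taken as in \eqref{signs}.
\end{theorem}
\begin{proof}
Suppose first that $f$ has an adapted pair $(\Delta,u)$. For $k=1$ the statement follows from Proposition~\ref{indexformula} and Lemma~\ref{Sign}. For general $k$, note that $(\Delta,u^k)$ is an adapted pair for $f^k$. Its representation is the restriction of $\rho$ to $\psi^{-1}(k\Z)$, and $\rho(u^k)$ defines the same subspace $V_{>1}$ as $\rho(u)$. So the case $k=1$, applied to $f^k$, gives the statement with the same $\eta$ and $\eps$.

In general, the map $\hat f$ of Lemma~\ref{doubling} has an adapted pair, and we get $\hat\eta$ and $\hat\eps$ for it. The product of $\gamma\tilde f^k$ with the map $\theta\mapsto2^k\theta$ of $\R$ is a lift of $\hat f^k$ with label $\gamma t^k\in G\subseteq\hat G$. Its fixed point class is the product of the class of $\gamma\tilde f^k$ with a single fixed point of index $-1$. So we can take $\eta=-\hat\eta$, and for $\eps$ the restriction of $\hat\eps$ to $G$.
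\end{proof}

Since $\varphi(\gamma)$ and $\gamma$ are conjugate in $G$, we have $\eps(\varphi(\gamma))=\eps(\gamma)$. The subgroup
\[ \Gamma_+=\{\gamma\in\Gamma\mid\eps(\gamma)=1\},\]
which has index at most two, is therefore invariant under $\varphi$. So $\tilde f$ induces a self-map $f_+$ of $X_+=\Gamma_+\backslash\tilde X$.

\begin{definition}
We call $\eps$ a sign character of $f$. Following \cite{dd}, we call $f_+$ the associated positive part of $f$.
\end{definition}

\begin{theorem}\label{NielsenLefschetz}
Let $f$ be a map of solvable type, and let $\eta$ and $\eps$ be as in Theorem~\ref{character}. Then the Nielsen numbers of the iterates of $f$ are given by the following table.
\renewcommand{\arraystretch}{1.7}
\begin{center}\begin{tabular}{|c|c|c|}
\hline
 & $\Gamma=\Gamma_+$ & $\Gamma\neq\Gamma_+$\\
\hline
$k$ odd & $N(f^k)=\eta\,\eps(t)\,L(f^k)$ & $N(f^k)=\eta\,\eps(t)\,(L(f_+^k)-L(f^k))$\\
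\hline
$k$ even & $N(f^k)=\eta\,L(f^k)$ & $N(f^k)=\eta\,(L(f_+^k)-L(f^k))$\\
\hline
\end{tabular}\end{center}
\end{theorem}
\begin{proof}
Fix $k$. Let $\gamma_1\tilde f^k,\dots,\gamma_n\tilde f^k$ represent the essential classes of $f^k$, and let $i_1,\dots,i_n$ be their indices. By Theorem~\ref{character} we have $\eta\,\eps(t)^k\eps(\gamma_j)\,i_j=1$ for every $j$. Summing gives
\[ N(f^k)=\eta\,\eps(t)^k\sum_{j=1}^n\eps(\gamma_j)\,i_j .\]
If $\Gamma=\Gamma_+$, the sum is $L(f^k)$.

If $\Gamma\neq\Gamma_+$, then $\Q[\Gamma/\Gamma_+]$ is the direct sum of the trivial representation and $\eps$. The rational chain complex of $X_+$ splits accordingly. On the two summands, $f_+^k$ acts by the matrices obtained from those of $\tilde f^k$ by applying the augmentation and $\eps$, respectively. The trace formula for $f^k$ then gives
\[ L(f_+^k)=\sum_{j=1}^ni_j+\sum_{j=1}^n\eps(\gamma_j)\,i_j=L(f^k)+\sum_{j=1}^n\eps(\gamma_j)\,i_j.\qedhere\]
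\end{proof}

Passing to generating functions is now immediate.

\begin{theorem}\label{Nielsenzeta}
Let $f$ be a map of solvable type, and let $\eta$ and $\eps$ be as in Theorem~\ref{character}. Then
\[ N_f(z)=L_f(\eps(t)z)^{\eta}\quad\mbox{if }\Gamma=\Gamma_+,\qquad N_f(z)=\left(\frac{L_{f_+}(\eps(t)z)}{L_f(\eps(t)z)}\right)^{\eta}\quad\mbox{if }\Gamma\neq\Gamma_+.\]
\end{theorem}
\begin{proof}
Multiply the identities of Theorem~\ref{NielsenLefschetz} by $z^k/k$, sum over $k$ and exponentiate.
\end{proof}

\begin{corollary}\label{mainresult}
The Nielsen zeta function of every map of solvable type is rational. In particular, it is rational for every self-map of a compact aspherical polyhedron with elementary amenable fundamental group.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{Nielsenzeta} with Theorem~\ref{Smale}.
\end{proof}

The explicit formula also transfers Poincar\'e duality to the Nielsen zeta function. For type $(R)$, such a functional equation is due to Fel'shtyn and Lee \cite{fl}.

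\begin{corollary}\label{functional}
Let $f$ be a map of mapping degree $d\neq0$ on a closed orientable infra-solvmanifold $X$ of dimension $n\geq1$. Then there is a non-zero constant $c$ such that
\[ N_f\left(\frac1{dz}\right)=c\,N_f(z)^{(-1)^n}.\]
\end{corollary}
\begin{proof}
By duality, the eigenvalues of $f_{\ast,n-i}$ are the numbers $d/\lambda$, with $\lambda$ an eigenvalue of $f_{\ast,i}$. Theorem~\ref{Smale} then shows that $L_f(1/(dz))$ is a constant multiple of $z^{\chi(X)}L_f(z)^{(-1)^n}$, and here $\chi(X)=0$. The same applies to $f_+$, which also has mapping degree $d$. These identities are preserved when $z$ is replaced by $-z$, so Theorem~\ref{Nielsenzeta} gives the result.
\end{proof}

\begin{remark}
We have not been able to replace ``elementary amenable'' by ``amenable'' in Corollary~\ref{mainresult}. The hypothesis enters through Theorem~\ref{constructible}. We know of no amenable group with a finite classifying space that is not elementary amenable, and if there is none, the two statements coincide.
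\end{remark}

\section{Some examples}
We first apply the formula to two maps outside the scope of \cite{dd,fl}. After that we turn to maps that are not of solvable type.

\medskip

Let $\lambda$ be a root of the Salem polynomial $x^4-x^3-x^2-x+1$. On $\Z[\lambda]\cong\Z^4$, let $A$ be multiplication by $\lambda$, and let $J$ be the ring automorphism with $J(\lambda)=\lambda^{-1}$. Then $\det A=1$ and $JA=A^{-1}J$. Every $A^jJ$ is an involution interchanging the complex eigenlines of $A$ in pairs, so its eigenvalues are $1,1,-1,-1$. Let $X$ be the torus bundle over the circle with $\Gamma=\Z^5\rtimes\langle y\rangle$, where $y$ acts by $A\oplus(-1)$. This solvmanifold is not an infra-solvmanifold of type $(R)$, since $A$ has eigenvalues of modulus one that are not roots of unity.

Let $f$ induce $y\mapsto y^{-1}$, and $2(J\oplus1)$ on $\Z^5$. Then $(\Z[\frac12]^5,t^2)$ is an adapted pair and $V_{>1}=\R^5$. We find $\eta=-1$, $\eps(t)=1$ and $\eps(y)=-1$, so $\Gamma\neq\Gamma_+$. For even $k$, the maps $f^k$ and $f_+^k$ cover the identity of the circle and have Lefschetz number zero. For odd $k$ they cover a reflection. Adding the contributions of the two invariant fibres gives
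\[ L(f^k)=2(1-4^k)^2,\qquad L(f_+^k)=2(1-4^k)^2(1-2^k).\]
So $N(f^k)=2(32^k-2\cdot8^k+2^k)$ for odd $k$, and
\[ N_f(z)=\frac{(1+32z)(1-8z)^2(1+2z)}{(1-32z)(1+8z)^2(1-2z)}.\]

\medskip

For the second example, attach the two ends of $T^2\times[0,1]$ to a torus $T^2$ by the coverings $\diag(2,3)$ and $\diag(3,2)$. The resulting aspherical polyhedron $X$ has fundamental group
\[ \Gamma=\langle x_1,x_2,y\mid x_1x_2=x_2x_1,\ yx_1^2y^{-1}=x_1^3,\ yx_2^3y^{-1}=x_2^2\rangle .\]
This is a non-ascending HNN-extension of $\Z^2$, so it contains non-abelian free groups. The matrix $D=\left(\begin{smallmatrix}0&6\\6&0\end{smallmatrix}\right)$ conjugates each of the two diagonal matrices into the other. We can therefore define $f$ to be $D$ on the torus and $(p,\theta)\mapsto(Dp,1-\theta)$ on the cylinder.

We have $\varphi(y)=y^{-1}$ and $\varphi(\Z^2)=6\Z^2$, and $y^{\pm1}$ conjugates $6\Z^2$ into $\Z^2$. It follows that $\Delta=\bigcup_jt^{-j}\Z^2t^j\cong\Z[\frac16]^2$ is normal in $G$, and that $G/\Delta$ is generated by $y$ and $t$ with $tyt^{-1}=y^{-1}$. So $f$ is of solvable type, although $G$ is not virtually polycyclic, and $(\Delta,t^2)$ is an adapted pair. Here $V_{>1}=\R^2$, $\rho(y)=\diag(\frac32,\frac23)$ and $\rho(t)=D$. Hence $\Gamma=\Gamma_+$, $\eta=1$ and $\eps(t)=-1$. The homology sequence of $(X,T^2)$ gives $L(f^k)=(1-(-1)^k)\det(I-D^k)$. So $N(f^k)$ is $2(36^k-1)$ for odd $k$ and $0$ for even $k$, and
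\[ N_f(z)=\frac{(1+36z)(1-z)}{(1-36z)(1+z)}.\]

\medskip

A free group of rank two is already enough to destroy rationality. Take the graph with two vertices joined by three edges, and let $f$ permute the edges cyclically while fixing the vertices. Then $N(f^k)$ is $1$ if $3\mid k$ and $2$ otherwise, so $N_f(z)=(1-z)^{-2}(1-z^3)^{1/3}$. Together with Corollary~\ref{mainresult} and the Tits alternative, this gives a dichotomy for any linear group $\Pi$. All self-maps of all compact aspherical polyhedra whose fundamental group embeds in $\Pi$ have rational Nielsen zeta function if and only if $\Pi$ has no non-abelian free subgroup.

\medskip

This last zeta function is still algebraic, as it is for every periodic map \cite{felshtyn}. To go further we use the P\'olya--Carlson theorem \cite{carlson}, which has been applied to Reidemeister zeta functions of abelian groups in \cite{fz}. It states that a power series with integer coefficients and radius of convergence $1$ either has the unit circle as a natural boundary, or is a polynomial divided by some $(1-z^e)^n$. In the second case the coefficients are eventually given by a polynomial on each residue class modulo $e$. We apply it to
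\[ \sum_{k\geq1}N(f^k)z^k=z\,\frac{N_f'(z)}{N_f(z)}.\]
If this series has the unit circle as a natural boundary, then $N_f(z)$ has no meromorphic continuation across any arc of that circle. We write $\nu(n)$ for the number of divisors of $n$, and recall that $\nu(n)=O(n^{\delta})$ for every $\delta>0$.

\begin{proposition}
There is a smooth map $f$ on a closed aspherical $4$-manifold with $N(f^k)=\nu(2^k-1)$ for all $k\geq1$. Its Nielsen zeta function has the unit circle as a natural boundary.
\end{proposition}
\begin{proof}
Let $Y$ be the closed orientable surface of genus two. Its fundamental group maps onto a free group of rank two, so there is an epimorphism $\mu:\pi_1(Y)\ra\SL_2(\Z)$. Let $X=\pi_1(Y)\backslash(\tilde Y\times\R^2/\Z^2)$ be the associated torus bundle, and let $f$ be multiplication by $2$ in the fibres.

The fixed set of $f^k$ is the bundle of points whose order divides $2^k-1$. The group $\SL_2(\Z)$ acts transitively on the points of any given order in $\R^2/\Z^2$. So the fixed set has $\nu(2^k-1)$ components, each a finite covering of $Y$. The lifts of $f^k$ to $\tilde Y\times\R^2$ are the maps $(x,v)\mapsto(\beta x,2^k\mu(\beta)v+w)$ with $\beta\in\pi_1(Y)$ and $w\in\Z^2$. Such a lift has no fixed points if $\beta\neq1$, and its fixed set is a copy of $\tilde Y$ if $\beta=1$. The non-empty fixed point classes are therefore exactly the components. In the normal planes of a component $Z$, the map $f^k$ is multiplication by $2^k$, so the index of $Z$ is $\chi(Z)<0$. This proves the formula for $N(f^k)$.

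The series $\sum N(f^k)z^k$ has radius of convergence $1$. By Zsigmondy's theorem \cite{zsigmondy}, for each $e\neq1,6$ there is a prime modulo which $2$ has order exactly $e$. So $2^k-1$ has at least $\nu(k)-2$ distinct prime factors. For $k=6^j$ this gives $N(f^k)\geq2^{(j+1)^2-2}$, which is not bounded by a polynomial in $k$. The second case of the P\'olya--Carlson theorem is thus excluded.
\end{proof}

The final example shows that asphericity is equally necessary. It rests on the count of conjugacy classes that determines the conjugacy growth of the Heisenberg group (compare \cite{gs}).

\begin{proposition}
There is a map on a compact $3$-dimensional polyhedron with torsion-free nilpotent fundamental group whose Nielsen zeta function has the unit circle as a natural boundary.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the integral Heisenberg group, generated by $x$ and $y$ with $yx=xyc$ and $c$ central. Let $X$ be the wedge of the corresponding nilmanifold with a $2$-sphere, so that $\pi_2(X)\cong\Z\Gamma$. Let $f$ be the identity on the nilmanifold, and let it map the sphere so that the corresponding entry of $F_2$ is $x+y$.

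The nilmanifold has Euler characteristic zero. By the trace formula, $N(f^k)$ is therefore the number of conjugacy classes of $\Gamma$ that meet the support of $(x+y)^k$. This support consists of the elements $x^iy^{k-i}c^j$ with $0\leq i\leq k$ and $0\leq j\leq i(k-i)$. Two of them are conjugate exactly when they have the same $i$ and their exponents $j$ agree modulo $\gcd(i,k)$. So, with $\phi$ denoting Euler's function,
\[ N(f^k)=2+\sum_{i=1}^{k-1}\gcd(i,k)=2-k+k\sum_{e\mid k}\frac{\phi(e)}{e}.\]
This is positive and $O(k^{3/2})$. If it were eventually polynomial on residue classes, it would be $O(k)$. But for $k=2^j$ it equals $2+jk/2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{anosov} D.V. Anosov, \emph{The Nielsen numbers of maps of nil-manifolds}, Russian Math. Surveys 40:4 (1985), 149--150.
\bibitem{bb} G. Baumslag and R. Bieri, \emph{Constructable solvable groups}, Math. Z. 151 (1976), 249--257.
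\bibitem{bs} R. Bieri and R. Strebel, \emph{A geometric invariant for nilpotent-by-abelian-by-finite groups}, J. Pure Appl. Algebra 25 (1982), 1--20.
\bibitem{carlson} F. Carlson, \emph{\"Uber Potenzreihen mit ganzzahligen Koeffizienten}, Math. Z. 9 (1921), 1--13.
\bibitem{cohen} M.M. Cohen, \emph{A course in simple-homotopy theory}, Graduate Texts in Math. 10, Springer, 1973.
\bibitem{dekimpe} K. Dekimpe, \emph{Almost-Bieberbach groups: affine and polynomial structures}, Lecture Notes in Math. 1639, Springer, 1996.
\bibitem{dd} K. Dekimpe and G.-J. Dugardein, \emph{Nielsen zeta functions for maps on infra-nilmanifolds are rational}, J. Fixed Point Theory Appl. 17 (2015); arXiv:1302.5512.
\bibitem{dv1} K. Dekimpe and I. Van den Bussche, \emph{An averaging formula for Nielsen numbers on infra-solvmanifolds}, arXiv:2008.09432.
\bibitem{dv2} K. Dekimpe and I. Van den Bussche, \emph{On the rationality of the Nielsen zeta function for maps on solvmanifolds}, 2024.
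\bibitem{felshtyn} A. Fel'shtyn, \emph{Dynamical zeta functions, Nielsen theory and Reidemeister torsion}, Mem. Amer. Math. Soc. 147 (2000), no. 699.
\bibitem{fl} A. Fel'shtyn and J.B. Lee, \emph{The Nielsen and Reidemeister numbers of maps on infra-solvmanifolds of type $(R)$}, Topology Appl. 181 (2015), 62--103.
\bibitem{fz} A. Fel'shtyn and M. Zietek, \emph{Dynamical zeta functions of Reidemeister type and representations spaces}, arXiv:1906.09959.
\bibitem{gn} R. Geoghegan and A. Nicas, \emph{Trace and torsion in the theory of flows}, Topology 33 (1994), 683--719.
\bibitem{gs} V. Guba and M. Sapir, \emph{On the conjugacy growth functions of groups}, Illinois J. Math. 54 (2010), 301--313.
\bibitem{hl} J.A. Hillman and P.A. Linnell, \emph{Elementary amenable groups of finite Hirsch length are locally-finite by virtually-solvable}, J. Austral. Math. Soc. Ser. A 52 (1992), 237--241.
\bibitem{husseini} S.Y. Husseini, \emph{Generalized Lefschetz numbers}, Trans. Amer. Math. Soc. 272 (1982), 247--274.
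\bibitem{jiang} B. Jiang, \emph{Lectures on Nielsen fixed point theory}, Contemp. Math. 14, Amer. Math. Soc., 1983.
\bibitem{kll} S.W. Kim, J.B. Lee and K.B. Lee, \emph{Averaging formula for Nielsen numbers}, Nagoya Math. J. 178 (2005), 37--53.
\bibitem{kropholler} P.H. Kropholler, \emph{Cohomological dimension of soluble groups of finite rank}, J. Pure Appl. Algebra 43 (1986), 281--287.
\bibitem{kmn} P.H. Kropholler, C. Mart\'{\i}nez-P\'erez and B.E.A. Nucinkis, \emph{Cohomological finiteness conditions for elementary amenable groups}, J. Reine Angew. Math. 637 (2009), 49--62.
\bibitem{lee} K.B. Lee, \emph{Maps on infra-nilmanifolds}, Pacific J. Math. 168 (1995), 157--166.
\bibitem{pajitnov} A.V. Pajitnov, \emph{Closed orbits of gradient flows and logarithms of non-abelian Witt vectors}, $K$-Theory 21 (2000), 301--324.
\bibitem{smale} S. Smale, \emph{Differentiable dynamical systems}, Bull. Amer. Math. Soc. 73 (1967), 747--817.
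\bibitem{tertooy} S. Tertooy, \emph{Taming Reidemeister zeta functions on virtually polycyclic groups}, arXiv:2609.24935 (2026).
\bibitem{wegner} C. Wegner, \emph{The Farrell--Jones conjecture for virtually solvable groups}, J. Topol. 8 (2015), 975--1016.
\bibitem{zsigmondy} K. Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. 3 (1892), 265--284.
\end{thebibliography}

\end{document}
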